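# A short proof of the uniform Laplace and extended BIC approximations in sparse generalized linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foygel and Drton proved that, in a high-dimensional generalized linear model with random covariates, the Laplace approximation to the marginal likelihood is accurate simultaneously for all sparse submodels. Consequently the extended BIC approximates the log posterior up to a constant. We give a short proof from the original hypotheses, using only Taylor's formula, elementary moment inequalities and Hoeffding's inequality. The proof also improves the relative error from $O(\sqrt{\log(np)/n})$ to $O(n^{-1/2})$.

## 1. The theorem

Let $(X_i,Y_i)\in\mathbb R^p\times\mathbb R$, $1\le i\le n$, be i.i.d. Given $X_i$, the response $Y_i$ has density $e^{y\theta-b(\theta)}$ with respect to a fixed measure, where $\theta=X_i^T\phi^*$. The family is nondegenerate with natural parameter space $\mathbb R$, so $b$ is smooth and $b''>0$.

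The dimension $p$, the law of $X_i$ and the vector $\phi^*$ may depend on $n$; constants may not. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Put
$$\kappa=\limsup\log_n p,\qquad G(t)=\sup_{|\theta|\le t}|b'''(\theta)|.$$
As in [FD], we assume one of the following.

- **(A1)** $|X_{1j}|\le \mathbf A$ for all $j$.
- **(A2)** For an even integer $K>2\kappa$, all $j$ and all $t>0$, we have $\mathbb E|X_{1j}|^{6K}\le \mathbf A_K$ and $\mathbb E\,G(t|X_{1j}|)^{2K}\le \mathbf B_K(t)<\infty$.

We also assume all of the following.

- **(B1)** $\log p=o(n)$.
- **(B2)** The support $J^*$ of $\phi^*$ has at most $q$ elements, where $q\ge1$ is fixed.
- **(B3)** $\mathbb E\,X_{1J}X_{1J}^T\succeq a_1I$ for all $|J|\le 2q$, where $a_1>0$.
- **(B4)** $|\phi^*|\le a_3$.

Theorem 1 does not need the upper bound in (B3) of [FD], or their minimum-signal condition (B5).

Regard $\mathbb R^J$ as a subspace of $\mathbb R^p$. The log-likelihood and the normalized Hessian are
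$$\ell(\phi)=\sum_i\big(Y_iX_i^T\phi-b(X_i^T\phi)\big),\qquad A_J(\phi)=\frac1n\sum_i b''(X_i^T\phi)X_{iJ}X_{iJ}^T .$$
Let $\hat\phi_J$ maximize $\ell$ over $\mathbb R^J$. For a prior density $f_J$, the marginal likelihood and its Laplace approximation are
$$Z_J=\int_{\mathbb R^J}e^{\ell(\phi)}f_J(\phi)\,d\phi,\qquad
\hat Z_J=e^{\ell(\hat\phi_J)}f_J(\hat\phi_J)\,\frac{(2\pi/n)^{|J|/2}}{\sqrt{\det A_J(\hat\phi_J)}}.$$
For $\gamma\ge0$, put
$$\mathrm{Bayes}_\gamma(J)=\binom p{|J|}^{-\gamma}Z_J,\qquad
\mathrm{BIC}_\gamma(J)=-2\ell(\hat\phi_J)+|J|(\log n+2\gamma\log p).$$
Finally, let $\pi_n=0$ under (A1) and $\pi_n=pn^{1-K}$ under (A2).

**Theorem 1.** *Fix $\varepsilon\in(0,1]$. There are positive constants $c,R,\lambda_1,\lambda_2$, depending only on $b$, $\varepsilon$ and the constants above, with the following property. Suppose that for all $|J|\le q$,*
$$f_J\le F_1\ \text{ on }\mathbb R^J,\qquad f_J\ge F_2>0\ \text{ and }\ |\nabla f_J|\le F_3\ \text{ on }\{|\phi|\le R+1\}.$$
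*Then for large $n$, with probability at least $1-e^{-cn}-\varepsilon\pi_n$, every $J$ with $|J|\le q$ has a unique MLE and satisfies*

**(a)** $\ |Z_J/\hat Z_J-1|\le C_0/\sqrt n$, *for a constant $C_0$;*

**(b)** $\ \big|\log \mathrm{Bayes}_\gamma(J)+\tfrac12\mathrm{BIC}_\gamma(J)\big|\le C_1$, *where*
$$C_1=\tfrac q2\log(2\pi)+\gamma q\log(2q)+q\log\max\{\lambda_1^{-1},\lambda_2\}+\log\max\{F_1,F_2^{-1}\}+1.$$

As in [FD], the proof produces the constants $R$, $\lambda_1$ and $\lambda_2$. The first bounds the MLEs, and the other two bound the eigenvalues of $A_J$.

### Comparison with Theorem 1 of [FD]

Part (b) is their second conclusion. Their first conclusion is (a), with both $Z_J$ and $\hat Z_J$ multiplied by an arbitrary model prior, and with error $C\sqrt{\log(np)/n}$ for some
$$C\le 4F_3F_2^{-1}\lambda_1^{-1/2}+2q\lambda_3\lambda_1^{-3/2}+2.$$
Here $\lambda_3$ is a Lipschitz constant for $A_J$. For large $n$, part (a) gives this with $C=2$.

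Their failure probability is $(np)^{-1}$, plus $4K^{K+1}n^{\kappa-K/2}$ under (A2). By (B1), $e^{-cn}\le(np)^{-1}$ for large $n$. For the second term there are two cases.

- If $K\ge4$, then $\pi_n\le n^{\kappa+3/2-K}\le n^{\kappa-K/2}$ for large $n$.
- If $K=2$ and $p=O(n^\kappa)$, then $\varepsilon\pi_n\le n^{\kappa-1}$ for a suitable $\varepsilon$.

The proof in [FD] derives the term $4K^{K+1}pn^{-K/2}$ and tacitly replaces $p$ by $n^\kappa$. Our term $\varepsilon\pi_n$ is always smaller than the one they derive. When $K=2$ and $p/n^\kappa$ is unbounded, that replacement makes the printed statement false, as the Appendix shows. Apart from this necessary correction, Theorem 1 contains their theorem as printed.

## 2. Earlier work and what is new

For a fixed model the Laplace approximation is classical; see Haughton [Ha]. The uniform theorem is from [FD], which builds on the analysis of the extended BIC by Chen and Chen [CC].

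The simplest later proof I know of a uniform result is by Barber, Drton and Tan [BDT]. It uses two integration regions, with chi-square and incomplete gamma estimates, and gives error $O(\sqrt{q^3\log^3 n/n})$. It assumes the Hessian bounds and imports its likelihood estimates from Barber and Drton [BD]. The latter paper verifies the Hessian bounds for logistic regression with bounded covariates. Lee, Chae and Martin [LCM] and Li and Lu [LL] give refined results under different hypotheses. These later papers allow $q$ to grow, which neither [FD] nor this paper does.

The contribution here is a complete proof in which each substantial step is replaced by a short one.

| Step | Proof in [FD] | Proof here |
|---|---|---|
| Lower Hessian bound | Blocks of observations, two events per block, a binomial bound | One truncation and Hoeffding's inequality |
| Upper and Lipschitz bounds | Two families of sums and an imported moment inequality | One scalar average per column |
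| Bounded MLEs | Whitened scores, a sphere net for each model, a cubic expansion of the moment generating function | Markov's inequality for $2p$ likelihood ratios |
| The integral | Three regions, separate upper and lower bounds, two kinds of tail estimate | One pointwise inequality, integrated once |

Several ideas have known sources. Hjort and Pollard [HP, Theorem 4.2] dominate a rescaled log-concave likelihood by a fixed exponential function. Rossell and Rubio [RR] use their method to prove convergence of the Laplace approximation for a fixed model. We use such an envelope to bound the *error*, which gives a rate and uniformity together. The bound on column averages is a simple case of the Fuk–Nagaev truncation method [FN], and is proved here. The likelihood-ratio step is a coordinatewise form of the exponential tilting in [CC].

## 3. Proof of Theorem 1

Throughout, $n$ is large, and $c>0$ is a constant that may change from line to line.

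We use the following form of Taylor's formula in Steps 2 and 3. Suppose $g$ is smooth and convex, and $\nabla^2g\succeq\lambda I$ on the unit ball around $x$. For $h=|h|v$ with $|v|=1$,
$$
\begin{aligned}
g(x+h)-g(x)-\nabla g(x)^Th&=\int_0^{|h|}(|h|-t)\,v^T\nabla^2g(x+tv)v\,dt\\
&\ge\lambda\int_0^1(|h|-t)_+\,dt\ \ge\ \lambda\big(|h|-\tfrac12\big).
\end{aligned}\tag{1}
$$

### Step 1. The Hessian

**Lemma.** *For each $r>0$ there are constants $0<\lambda(r)\le\Lambda(r)$ such that, outside an event of probability at most $e^{-cn}+\varepsilon\pi_n/2$,*
$$\lambda(r) I\preceq A_J(\phi)\preceq\Lambda(r) I,\qquad \|A_J(\phi)-A_J(\phi')\|\le\Lambda(r)|\phi-\phi'|\tag{2}$$
*for all $|J|\le2q$ and all $\phi,\phi'\in\mathbb R^J$ of norm at most $r$.*

*Proof of the lower bound.* Under either (A1) or (A2), there is a constant $m$ with $\mathbb E|X_{1J}|^4\le m$ for all $|J|\le2q$. Put $T^2=2m/a_1$ and
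$$S_J=\frac1n\sum_iX_{iJ}X_{iJ}^T\,\mathbf 1\{|X_{iJ}|\le T\}.$$
Then $\mathbb ES_J\succeq(a_1-m/T^2)I=\frac{a_1}2I$.

Each entry of $S_J$ is an average of independent variables in $[-T^2,T^2]$. By Hoeffding's inequality [Ho], it differs from its mean by more than $t=a_1/(8q)$ with probability at most $2e^{-nt^2/(2T^4)}$. There are at most $4q^2(p+1)^{2q}=e^{o(n)}$ entries in all. So with probability at least $1-e^{-cn}$, every $S_J$ satisfies $S_J\succeq\frac{a_1}4I$. Since $A_J(\phi)\succeq\min_{|\theta|\le rT}b''(\theta)\,S_J$, we may take
$$\lambda(r)=\frac{a_1}4\min_{|\theta|\le rT}b''(\theta).$$

*Proof of the other two bounds.* Define
$$\Psi(y)=b''(0)y^2+(1+r)y^3G(ry),\qquad W_{ij}=\Psi\big(\sqrt{2q}\,|X_{ij}|\big).$$
On the ball of radius $r$ in $\mathbb R^J$, consider the map $\phi\mapsto b''(X_i^T\phi)X_{iJ}X_{iJ}^T$. By the mean value theorem, its norm and its Lipschitz constant are both at most $\Psi(|X_{iJ}|)$. Since $\Psi$ is increasing, $\Psi(|X_{iJ}|)\le\sum_{j\in J}W_{ij}$. It therefore suffices to bound the $p$ averages $\frac1n\sum_iW_{ij}$ by a constant. Under (A1), the $W_{ij}$ are themselves bounded.

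Under (A2), the Cauchy–Schwarz inequality bounds $\mathbb EW_{ij}^K$ uniformly. Choose a constant $w$ with $\mathbb EW_{ij}^K\le\varepsilon w^K/4$. Fix $j$ and put $V_i=\min\{W_{ij}/(nw),1\}$. As $K\ge2$, we have $\mathbb EV_i\le1/n$ and $\mathbb EV_i^2\le1/n^2$. For $0\le v\le1$, the exponential series gives $n^v\le1+v\log n+nv^2$. Hence
$$\mathbb E\,n^{\sum_iV_i}\le\Big(1+\frac{\log n+1}n\Big)^n\le en.$$
By Markov's inequality,
$$
\begin{aligned}
\mathbb P\Big(\frac1n\sum_iW_{ij}>(K+1)w\Big)&\le n\,\mathbb P(W_{1j}>nw)+\mathbb P\Big(\sum_iV_i>K+1\Big)\\
&\le\frac\varepsilon4n^{1-K}+en^{-K}\ \le\ \frac\varepsilon2n^{1-K}.
\end{aligned}
$$
A union bound over $j$ finishes the proof. ∎

### Step 2. The MLEs are bounded

Let $g=-\ell/n$. This function is convex, and its Hessian on $\mathbb R^J$ is $A_J$. Assume (2) for $r=a_3+1$, and write $\lambda,\Lambda$ for the corresponding constants.

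Let $0<\delta\le1$. Every likelihood ratio $e^{\ell(\phi)-\ell(\phi^*)}$ has mean one. By Markov's inequality, outside an event of probability at most $2pe^{-n\delta^2}$,
$$g(\phi^*\pm\delta e_j)-g(\phi^*)\ge-\delta^2\quad\text{for all $j$ and both signs.}\tag{3}$$
By (2) for $J^*\cup\{j\}$, the left side is at most $\pm\delta\,\partial_jg(\phi^*)+\Lambda\delta^2/2$. Therefore
$$\max_j|\partial_jg(\phi^*)|\le(1+\Lambda/2)\,\delta.\tag{4}$$

Take $\delta=\lambda/\big(\sqrt{2q}\,(2+\Lambda)\big)$. Then $|\nabla g(\phi^*)^Th|\le\lambda|h|/2$ whenever $h$ has at most $2q$ nonzero entries. Let $|J|\le q$ and $\phi\in\mathbb R^J$. Inequality (1) on $\mathbb R^{J\cup J^*}$ and the upper bound in (2) give, respectively,
$$g(\phi)-g(\phi^*)\ge\frac\lambda2\big(|\phi-\phi^*|-1\big),\qquad g(0)-g(\phi^*)\le\frac\lambda2a_3+\frac\Lambda2a_3^2.$$
Thus $g(\phi)\le g(0)$ forces
$$|\phi|\le R:=1+2a_3+\Lambda a_3^2/\lambda.$$
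So $g$ attains its minimum on $\mathbb R^J$, and every minimizer has norm at most $R$.

Apply the Lemma once more, with $r=R+1$. Put $\lambda_1=\lambda(R+1)$ and $\lambda_2=\lambda_3=\Lambda(R+1)$. Let $\Omega$ be the event on which (3) and both instances of (2) hold. By (B1),
$$\mathbb P(\Omega^c)\le e^{-cn}+\varepsilon\pi_n.$$
On $\Omega$ the MLEs are unique, by strict convexity. The rest of the proof is deterministic and takes place on $\Omega$.

### Step 3. The integral

If $J=\varnothing$, then $Z_J=\hat Z_J$. Otherwise let $d=|J|\le q$ and $\hat\phi=\hat\phi_J$. For $u\in\mathbb R^J$, put
$$D(u)=\ell(\hat\phi)-\ell\Big(\hat\phi+\frac u{\sqrt n}\Big),\qquad Q(u)=\tfrac12u^TA_J(\hat\phi)u,\qquad\rho(u)=\frac{f_J(\hat\phi+u/\sqrt n)}{f_J(\hat\phi)}.$$
A change of variables gives $Z_J/\hat Z_J=\int\rho e^{-D}\big/\int e^{-Q}$.

Both $D$ and $Q$ are convex, and they vanish at $0$ together with their gradients. Also $\nabla^2D(u)=A_J(\hat\phi+u/\sqrt n)$. So (1) and (2) show that, on all of $\mathbb R^J$,
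$$\max\{e^{-D(u)},e^{-Q(u)}\}\le E(u):=e^{-\lambda_1(|u|-1/2)}.$$
We claim that for every $u$,
$$\big|\rho(u)e^{-D(u)}-e^{-Q(u)}\big|\le\frac1{\sqrt n}\Big(\frac{F_1+F_3}{F_2}|u|+\lambda_3|u|^3\Big)E(u).\tag{5}$$

If $|u|>\sqrt n$, this is immediate, because both terms on the left lie in $[0,(F_1/F_2)E(u)]$.

If $|u|\le\sqrt n$, the conditions on the prior and the Lipschitz bound in (2) give
$$|\rho(u)-1|\le\frac{F_3|u|}{F_2\sqrt n},\qquad|D(u)-Q(u)|\le\frac{\lambda_3|u|^3}{\sqrt n}.$$
Since $|e^{-D}-e^{-Q}|\le|D-Q|\max\{e^{-D},e^{-Q}\}$, the left side of (5) is at most $(|\rho-1|+|D-Q|)E$. This proves the claim.

Integrate (5) and divide by $\int e^{-Q}\ge(2\pi/\lambda_2)^{d/2}$. This gives (a), with
$$C_0=\max_{1\le d\le q}\Big(\frac{\lambda_2}{2\pi}\Big)^{d/2}\int_{\mathbb R^d}\Big(\frac{F_1+F_3}{F_2}|u|+\lambda_3|u|^3\Big)E(u)\,du<\infty.$$

### Step 4. The extended BIC

With $d=|J|$, the definitions give
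$$
\begin{aligned}
\log\mathrm{Bayes}_\gamma(J)+\tfrac12\mathrm{BIC}_\gamma(J)={}&\frac d2\log(2\pi)+\gamma\log\frac{p^d}{\binom pd}-\frac12\log\det A_J(\hat\phi_J)\\
&+\log f_J(\hat\phi_J)+\log\frac{Z_J}{\hat Z_J}.
\end{aligned}\tag{6}
$$
For large $n$ we have
$$1\le \frac{p^d}{\binom pd}\le q^q,\qquad\lambda_1^d\le\det A_J(\hat\phi_J)\le\lambda_2^d,\qquad F_2\le f_J(\hat\phi_J)\le F_1,\qquad\frac12\le \frac{Z_J}{\hat Z_J}\le2.$$
So each of the five terms in (6) is bounded in absolute value by the corresponding term of $C_1$. This proves (b) and completes the proof of Theorem 1. ∎

## 4. A supplement: consistency

The same estimates give a short proof of the other principal conclusion of [FD], consistency of model selection. We replace the sphere nets by a mixture of likelihood ratios, a classical device (see Robbins [R]).

**Theorem 2.** *Assume also*

**(B5)** $\ \sqrt{\log(np)/n}=o(\phi_{\min})$, *where* $\phi_{\min}=\min_{j\in J^*}|\phi_j^*|$.

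*Fix $\alpha,\beta,\eta>0$ and $\gamma\ge0$, and put*
$$t_n=\log(n^\alpha p^{1+\beta}),\qquad m_n=\log n+2\gamma\log p-2(1+\eta)t_n.$$
*For all large $n$ with $m_n\ge0$, with probability at least $1-n^{-\alpha}p^{-\beta}-\varepsilon\pi_n$,*
$$\mathrm{BIC}_\gamma(J)-\mathrm{BIC}_\gamma(J^*)\ge m_n\quad\text{for all }J\ne J^*,\ |J|\le q.$$

*Proof.* Work on $\Omega$, noting that $e^{-cn}=o(n^{-\alpha}p^{-\beta})$. Put $\Delta_J=\ell(\hat\phi_J)-\ell(\phi^*)$ and $h=\hat\phi_J-\phi^*$. Since $\Delta_{J^*}\ge0$,
$$\mathrm{BIC}_\gamma(J)-\mathrm{BIC}_\gamma(J^*)\ge-2\Delta_J+(|J|-|J^*|)(\log n+2\gamma\log p).\tag{7}$$

*Models with $J\not\supseteq J^*$.* Use (4) with $\delta^2=(\alpha+\beta+2)\log(np)/n$. This discards an event of probability $o(n^{-\alpha}p^{-\beta})$. We have $|h|\ge\phi_{\min}$ and $\delta=o(\phi_{\min})$, so Taylor expansion at $\phi^*$ gives
$$-\Delta_J\ge n\big(\lambda_1|h|^2/2-O(\delta)|h|\big)\ge n\lambda_1\phi_{\min}^2/4.$$
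By (B5), this eventually exceeds any fixed multiple of $\log(np)$. Hence the right side of (7) exceeds $m_n$.

*Models with $J\supsetneq J^*$.* Let $k=|J|-|J^*|$ and
$$M_J=\int_{\mathbb R^J}e^{\ell(\phi^*+u/\sqrt n)-\ell(\phi^*)}e^{-|u|}\,du.$$
By Tonelli's theorem, $\mathbb EM_J=\int e^{-|u|}du=O(1)$.

On $\Omega$, Taylor expansion at $\hat\phi_J$ gives $\sqrt n\,|h|\le\sqrt{2\Delta_J/\lambda_1}$. It also shows that the log-likelihood ratio in the integrand is at least $\Delta_J-\lambda_2/2$ on the unit ball around $\sqrt n\,h$. Integrating over that ball gives
$$M_J\ge c\exp\big(\Delta_J-\sqrt{2\Delta_J/\lambda_1}\big).$$
Since $t_n\to\infty$, for large $n$ the inequality $\Delta_J>(1+\eta)kt_n$ forces $M_J\ge e^{(1+\eta/2)kt_n}$. By Markov's inequality, this has probability $o(e^{-kt_n})$, uniformly in $J$.

There are at most $p^k$ models for each $k\le q$, so the total probability is $o(n^{-\alpha}p^{-\beta})$. Outside these events, the right side of (7) is at least $km_n\ge m_n$. ∎

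If $\gamma>1-1/(2\kappa)$, then small $\alpha,\beta,\eta$ give $m_n\ge c\log n$. So the extended BIC is consistent, and by Theorem 1(b) so is Bayesian model selection.

Theorem 2 of [FD] states the margin $\mu\log p$, where $\mu=\gamma-1-\beta+(\frac12-\alpha)/\kappa>0$. Taking $\eta$ small recovers this margin when $\kappa>0$ and either $\alpha<\frac12$ or $\log_np\to\kappa$. I do not claim that particular margin in the other cases; for $\kappa=0$ it is undefined.

## Appendix. Why $p$ cannot be replaced by $n^\kappa$ when $K=2$

Nothing above depends on this example. It has $q=1$, $K=2$ and $\kappa=0$, so the failure probability printed in [FD, Theorem 1] is at most $33/n$. We show that, for any choice of constants, the two conclusions fail to hold together with probability at least $(1-o(1))(\log n)/n$.

**The family.** By Pollard [P], the Mittag-Leffler function
$$M(\theta)=\sum_{k\ge0}\frac{\theta^k}{\Gamma(1+k/6)}$$
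is the moment generating function of a probability law on $[0,\infty)$. Let $b=\log M$.

The series shows that $M(\theta)\ge e^{\theta^6}$ for $\theta\ge0$, and that $M'=6\theta^5M+P$ for a polynomial $P$. Thus $b'=6\theta^5+Pe^{-b}$. Differentiating this identity gives, as $\theta\to\infty$,
$$b'(\theta)\sim6\theta^5,\qquad b''(\theta)\sim30\theta^4,\qquad b'''(\theta)\sim120\theta^3.$$
For $\theta\le0$, we have $|b'''(\theta)|\le2\mathbb E_\theta Y^3\le2\mathbb E_0Y^3$. Hence $G(t)=O(1+t^3)$.

**The design.** Put $N=\lceil\log n\rceil$, $p=N^3$ and $x=(nN)^{1/6}$. Let $X_{i1}=1$ and $\phi^*=e_1$, and use standard normal priors. Let the remaining entries of the design be independent. Each equals $x$ with probability $x^{-12}$, and is otherwise uniform on $\{0,1\}$. Then $\mathbb EX_{ij}^{12}\le2$, so (A2) holds with $K=2$. Conditions (B1)–(B5) of [FD] also hold.

**The failure.** With probability asymptotic to $npx^{-12}=N/n$, exactly one entry equals $x$. Condition on this event and on the position of that entry, say in column $j$. For fixed $t>0$, the law of large numbers gives
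$$\partial_jg\big(tN^{-1/5}e_j\big)\longrightarrow6t^5-\tfrac12\big(b'(1)-b'(0)\big)$$
in conditional probability. By monotonicity, $N^{1/5}\hat\phi_{\{j\}}$ converges to the positive root $t_0$ of the right side. Consequently
$$A_{\{j\}}(\hat\phi_{\{j\}})\ge\frac{x^2}n\,b''\big(x\hat\phi_{\{j\}}\big)=\big(30t_0^4+o_P(1)\big)N^{1/5}\longrightarrow\infty.$$
But $\hat\phi_{\{j\}}\to0$, so by (6) the two conclusions together would keep this quantity bounded. They therefore fail with conditional probability tending to one. ∎
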